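\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\title[The non-Archimedean Ohsawa--Takegoshi theorem]{A Short Proof of the Non-Archimedean Ohsawa--Takegoshi Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stevenson's extension theorem on the Berkovich closed unit disc. The zeros of the extension are found by rounding down the Laplacian of the weight, and the estimate is a chain of three inequalities. In residue characteristic zero, spherical completeness is not needed. We also show that the original statement fails at certain points over imperfect trivially valued fields, and we correct it there.
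\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $\varphi$ be a subharmonic function on the complex unit disc $\mathbf{D}$, finite at the origin. The theorem of Ohsawa and Takegoshi~\cite{OT87}, with the sharp constant of B{\l}ocki~\cite{Blo13}, provides a holomorphic function $f$ with $f(0)=1$ and
\[
\int_{\mathbf{D}} |f|^2e^{-2\varphi}\le \pi e^{-2\varphi(0)}.
\]
Estimates of this kind underlie Demailly's approximation of plurisubharmonic functions~\cite{Dem92}. Stevenson~\cite{Ste19} found a counterpart on the Berkovich disc, and deduced from it a non-Archimedean version of Demailly's theorem. Our purpose is to give a short proof of Stevenson's extension theorem.

Throughout, $k$ is a complete non-Archimedean field, possibly trivially valued, and $X$ is the Berkovich closed unit disc over $k$. Write $r$ for the radius function and $A=-\log r$, so that $e^{-A}$ is the length of $dT$ in Temkin's metric~\cite{Tem16}. A quasisubharmonic function $\varphi$ on $X$ defines the weighted norm
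\[
\|f\|_\varphi\coloneqq\sup_{\{\varphi>-\infty\}}|f|e^{-\varphi-A}.
\]
Call a point of $X$ \emph{exceptional} if $k$ is trivially valued and the point is given by a disc of radius $0<s<1$ whose centre is inseparable over $k$. Such points exist only if $k$ is both trivially valued and imperfect.

\begin{thmx}\label{thm:main}
Suppose that $k$ is algebraically closed, or trivially valued, or of residue characteristic zero. Let $\varphi$ be quasisubharmonic on $X$, and let $z\in X$ be a non-exceptional point. Then some $f\in k[T]$ with $f(z)\ne0$ satisfies
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0^+}\|f\|_{(1+\epsilon)\varphi}\le|f(z)|e^{-\varphi(z)}.
\end{equation}
For $k$ algebraically closed and $z$ rigid, the value $f(z)\in k^*$ can be prescribed. When $\varphi(z)=-\infty$, there is also a nonzero polynomial for which the limit is finite.
\end{thmx}

This differs from the main theorem of~\cite{Ste19} in two ways. First, in residue characteristic zero we do not assume that $k$ is spherically complete. Second, the statement in~\cite{Ste19} does not exclude the exceptional points. The exclusion is necessary: at every exceptional point, \eqref{eq:main} has no nonzero solution for a suitable $\varphi$. After a rescaling of $A$ along the inseparable branches, however, our proof applies at all points (Proposition~\ref{prop:exceptional}).

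The only earlier proof that we know is Stevenson's. It is an induction on the mass of the Laplacian, in which the weight, the polynomial and the admissible range of $\epsilon$ change from step to step. The estimate has to be re-established each time, in cases that depend on the type of an end of a finite tree and on whether a slope is an integer~\cite[\S3.1]{Ste19}. The extension theorem of Chen and Moriwaki~\cite{CM18} holds in any dimension, but it concerns high powers of a line bundle and allows a small exponential loss.

We instead fix $t=1+\epsilon$ at the outset and never modify $\varphi$. We round $t^2$ times the Riesz measure of $\varphi$ down to an integral measure, discard the atoms on the segment from $z$ to the Gauss point, and move the other atoms to rigid points. These are the zeros of $f$. If $\varphi$ vanishes at the Gauss point and $w$ is the retraction of a point $x$ to that segment, then
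\begin{equation}\label{eq:chain}
\begin{aligned}
\log|f(x)|-t\varphi(x)-A(x)
&\le\log|f(w)|-t\varphi(w)-A(w)\\
&\le\log|f(w)|-\varphi(w)\\
&\le\log|f(z)|-\varphi(z).
\end{aligned}
\end{equation}
The first inequality holds because the rounding error is smaller than the slope of $A$, the second because $t$ is close to $1$, and the third because we rounded down. The only induction left is in Lemma~\ref{lemma:rounding}, which concerns a measure alone.

Several ingredients come from earlier work. The set $\Gamma$ in the proof of Lemma~\ref{lemma:rounding} is the tree $\Gamma_\varphi$ of~\cite{Ste19}, where zeros are likewise placed at or near its ends; Favre and Jonsson had used such trees to study multiplier ideals~\cite[\S2]{FJ05}. The averaging in Lemma~\ref{lemma:rigid} goes back to Ax~\cite{Ax70}, and serves the same purpose in~\cite[Lemma~2.1]{Ste19}. Replacing a Riesz measure by an integral one is a classical device in complex analysis; see~\cite{Yul85,Chy08}.

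In~\S\ref{section:prelim} we collect the facts about the disc that we use. Theorem~\ref{thm:main} is proved in~\S\ref{section:ot}. The examples in~\S\ref{section:field}, which are not needed for the proof, explain its hypotheses.

\section{Preliminaries}\label{section:prelim}

Our conventions are those of~\cite{Ste19}. General references are~\cite{Ber90,BR10} and~\cite[\S\S2--3]{Jon15}.

\subsection{The Berkovich unit disc}
The points of $X$ are the bounded multiplicative seminorms on $k\{T\}$. Ordered pointwise, they form a tree whose largest element is the Gauss point $x_G$. We write $x\vee y$ for the least upper bound of $x$ and $y$, and put
\[
D(x)\coloneqq\{y\in X: y\le x\}.
\]
The sets $D(x)$ are closed, and $D(x)\cap D(y)=\emptyset$ if $x$ and $y$ are incomparable.

Let $K$ be the completion of an algebraic closure $k^a$, and let $X_K$ be the disc over $K$. Then $X$ is the quotient of $X_K$ by $G=\operatorname{Aut}(k^a/k)$. The closed disc with centre $b\in K^\circ$ and radius $s\in[0,1]$ defines a point $x_{b,s}$ of $X_K$, and we use the same symbol for its image in $X$. The radius function is $G$-invariant, with $r(x_{b,s})=s$. If $\tilde y\in X_K$ is a lift of $y\in X$, then the segment $[\tilde y,x_G]$ maps bijectively onto $[y,x_G]$, and $r$ identifies both with $[r(y),1]$. Every point of $(\tilde y,x_G]$ has the form $x_{b,s}$ with $b\in k^a$ and $s>0$.

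The \emph{multiplicity} $m(y)\in\Z_{>0}\cup\{\infty\}$ is the number of lifts of $y$, that is, the index of the stabilizer of $\tilde y$. For $y\ne x_G$, this stabilizer is the intersection of the stabilizers of the points of $(\tilde y,x_G]$, which are nested open subgroups of $G$. It is therefore closed, and
\begin{equation}\label{eq:mult}
m(x)\text{ is finite and increases to }m(y)\text{ as }x>y\text{ decreases to }y.
\end{equation}

A point $a=x_{b,0}$ with $b\in k^a$ is called \emph{rigid}. Let $P_a\in k[T]$ be the minimal polynomial of $b$. Then $\deg P_a=q(a)m(a)$, where $q(a)$ is the inseparable degree of $b$. If $k$ is trivially valued, then $X\setminus\{x_G\}$ is the disjoint union of the branches $[a,x_G)$ with $a$ rigid, and $m$ is constant on each branch.

\begin{lemma}\label{lemma:rigid}
Let $k$ be as in Theorem~\ref{thm:main}, and let $y\in X$ have finite multiplicity. For each $x>y$ there is a rigid point $a\le x$ such that $m(a)$ divides $m(y)$. If $r(y)=0$, then $y$ is itself rigid.
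\end{lemma}

\begin{proof}
If $k$ is algebraically closed or trivially valued, then $K=k^a$, and we can take for $a$ a centre of $x$ in the first case and the end of the branch through $y$ in the second.

In residue characteristic zero, choose lifts $\tilde y<\tilde x=x_{b,s}$ with $b\in k^a$. The stabilizer of $\tilde y$ is $\operatorname{Gal}(k^a/L)$ for an extension $L/k$ of degree $m(y)$, and it fixes $\tilde x$. So the conjugates of $b$ over $L$ lie within distance $s$ of $b$. The same holds for their mean $c\in L$, because nonzero integers have absolute value $1$. Take $a=x_{c,0}$, whose multiplicity $[k(c):k]$ divides $[L:k]$. If $r(y)=0$, letting $s\to0$ shows that $\tilde y\in K^\circ$ is a limit of elements of the complete field $L$, so it belongs to $L$.
\end{proof}

\subsection{Quasisubharmonic functions}
Each segment $[x,x_G]$ carries the positive length measure $d\alpha\coloneqq|dA|/m$. Thus, for $x\le w$ with $A(w)<\infty$,
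\begin{equation}\label{eq:A}
A(x)-A(w)=\int_{[x,w]}m(y)\,d\alpha(y).
\end{equation}
A function $\varphi\colon X\to[-\infty,\infty)$ is \emph{quasisubharmonic} if it is $\rho_0$-subharmonic on this metric tree, in the sense of~\cite[\S2.5]{Jon15}, for some positive multiple $\rho_0$ of $\delta_{x_G}$. All we need from the theory is the following Riesz formula; see~\cite[\S2.5]{Jon15} or~\cite[Chapter~7]{FJ04}. The \emph{Riesz measure} $\mu\coloneqq\rho_0+\Delta\varphi$ is a finite positive Borel measure, $\varphi$ is finite on $\{A<\infty\}$, and for $x\le w$ as above,
\begin{equation}\label{eq:riesz}
\varphi(w)-\varphi(x)=\int_{[x,w]}\mu(D(y))\,d\alpha(y).
\end{equation}
This is the definition of the Laplacian in integrated form: the slope of $\varphi$ at $y$ towards $x_G$ is $\mu(D(y))$. In particular $\varphi\le\varphi(x_G)$.

\begin{example}\label{example:poly}
For a rigid point $a$, formula~\eqref{eq:riesz} holds for $\varphi=\log|P_a|$ with $\mu=(\deg P_a)\delta_a$. Indeed, the slope of $\log|P_a|$ with respect to $\log r$, at $y$ and towards $x_G$, is the number of roots below a lift of $y$, counted with multiplicity. This number is $\deg P_a/m(y)$ if $a\le y$, since the roots are shared equally among the lifts, and it is zero otherwise.
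\end{example}

\section{The extension theorem}\label{section:ot}

In this section, $k$ is as in Theorem~\ref{thm:main}. Following~\cite{Ste19}, we deduce that theorem from a statement about normalized weights.

\begin{theorem}\label{thm:normalized}
Let $\varphi$ be quasisubharmonic with $\varphi(x_G)=0$, and let $z$ be a non-exceptional point with $\varphi(z)>-\infty$. There are $t>1$ and $f\in k[T]$ such that $f(z)\neq0$ and
\[
\|f\|_{(1+\epsilon)\varphi}\le|f(z)|e^{-\varphi(z)}\qquad\text{for }0\le\epsilon\le t-1.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=\varphi(x_G)$. Then
\[
\|f\|_{(1+\epsilon)\varphi}=e^{-(1+\epsilon)c}\|f\|_{(1+\epsilon)(\varphi-c)},
\]
and the last norm is nondecreasing in $\epsilon$ because $\varphi-c\le0$. Hence the limit in~\eqref{eq:main} exists. If $\varphi(z)>-\infty$, Theorem~\ref{thm:normalized} for $\varphi-c$ gives~\eqref{eq:main}. If $\varphi(z)=-\infty$, then $f=1$ satisfies~\eqref{eq:main}, and the previous case, applied at $x_G$, gives a nonzero polynomial with finite limit. Finally, \eqref{eq:main} is unaffected when $f$ is multiplied by an element of $k^*$, so the value at a $k$-rational point can be prescribed.
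\end{proof}

At a rigid pole one cannot in general have both $f(z)\neq0$ and a finite limit, as $\varphi=\log|T|$ and $z=x_{0,0}$ show.

\subsection{Rounding down a measure}

\begin{lemma}\label{lemma:rounding}
Let $\lambda$ be a finite positive Borel measure on $X$. There are finitely many points $y_i$ of finite multiplicity, not necessarily distinct, such that $\nu=\sum_i m(y_i)\delta_{y_i}$ satisfies
\[
0\le\lambda(D(x))-\nu(D(x))<m(x)\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
We use induction on $\lfloor\lambda(X)\rfloor$. Let $\Gamma=\{x:\lambda(D(x))\ge m(x)\}$. If $\Gamma$ is empty, as it is when $\lambda(X)<1$, take $\nu=0$. Otherwise $\Gamma$ has a minimal element $y$, by Zorn's lemma. Indeed, the infimum $x$ of a chain in $\Gamma$ is the limit of a nonincreasing sequence $(x_j)$ in the chain, and $x\in\Gamma$ by~\eqref{eq:mult} and the equality $D(x)=\bigcap_jD(x_j)$.

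The measure
\[
\lambda'=\lambda-\frac{m(y)}{\lambda(D(y))}\,\lambda|_{D(y)}
\]
is positive, of mass at most $\lambda(X)-1$. Let $\nu'$ be given by the induction hypothesis for $\lambda'$, and put $\nu=\nu'+m(y)\delta_y$. If $D(x)$ contains $D(y)$ or is disjoint from it, then $\lambda-\nu$ and $\lambda'-\nu'$ give $D(x)$ the same mass. Otherwise $x<y$, and by the minimality of $y$,
\[
0\le\nu(D(x))=\nu'(D(x))\le\lambda'(D(x))\le\lambda(D(x))<m(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normalized}}\label{section:proof}
Let $\mu$ be the Riesz measure of $\varphi$, and let $I=[z,x_G]$. The complement of $I$ is the disjoint union of the open sets
\[
F_v\coloneqq\{x\notin I: x\vee z=v\},\qquad v\in I,
\]
and $D(x)\subseteq F_v$ whenever $x\in F_v$. Fix $t>1$ such that
\begin{equation}\label{eq:t}
(t-1)\mu(X)\le1\qquad\text{and}\qquad\lfloor t^2\mu(F_v)\rfloor\le\mu(F_v)\quad\text{for all }v\in I.
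\end{equation}
Any $t$ close enough to $1$ will do, since only finitely many $F_v$ have mass at least $1/2$ and the floor function is right-continuous.

\smallskip
\emph{Step 1: rounding.} Apply Lemma~\ref{lemma:rounding} to $t^2\mu$ and discard the points that lie on $I$. The remaining measure $\nu=\sum_im(y_i)\delta_{y_i}$ still satisfies
\begin{equation}\label{eq:round}
t^2\mu(D(y))-m(y)\le\nu(D(y))\le t^2\mu(D(y))\qquad\text{for }y\notin I,
\end{equation}
because $D(y)$ misses $I$ for such $y$. The atoms of $\nu$ in $F_v$ are covered by the disjoint sets $D(y)\subseteq F_v$, where $y$ runs over the maximal ones among them. Hence $\nu(F_v)\le t^2\mu(F_v)$. Since $\nu(F_v)$ is an integer, \eqref{eq:t} improves this to
\begin{equation}\label{eq:fibre}
\nu(F_v)\le\mu(F_v)\qquad\text{for all }v\in I.
\end{equation}

\smallskip
\emph{Step 2: the polynomial.} Let $\beta(x)\in[0,\infty]$ be the $\alpha$-length of $[x,x\vee z]$, that is, the distance from $x$ to $I$. The function $\beta$ is order-reversing. By Lemma~\ref{lemma:rigid}, there are rigid points $a_i$ with
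\[
m(a_i)\mid m(y_i)\qquad\text{and}\qquad\beta(a_i\vee y_i)\ge\beta(y_i)/t>0.
\]
Namely, if $r(y_i)=0$ we take $a_i=y_i$; if not, $\beta(y_i)$ is finite, and we take $a_i$ below the point of $(y_i,x_G]$ where $\beta=\beta(y_i)/t$. As $a_i\vee y_i\notin I$, the points $a_i$ and $y_i$ lie in the same set $F_v$. Moreover, for any $x\in X$, the point $x\vee a_i$ lies below the larger of $x\vee y_i$ and $a_i\vee y_i$, so
\begin{equation}\label{eq:move}
\beta(x\vee a_i)\ge\min\{\beta(x\vee y_i),\,\beta(y_i)/t\}\ge\beta(x\vee y_i)/t.
\end{equation}
Define
\[
f\coloneqq\prod_iP_{a_i}^{\,m(y_i)/m(a_i)}\in k[T].
\]
No $a_i$ lies on $I$, so $f(z)\ne0$. By Example~\ref{example:poly}, formula~\eqref{eq:riesz} holds for $\log|f|$ with the measure
\[
\sigma=\sum_iq(a_i)m(y_i)\delta_{a_i}.
\]
If $q(a_i)>1$, then $k$ is imperfect and hence trivially valued. In that case $z\notin[a_i,x_G)$, since $z\ne a_i$ and $z$ is not exceptional; so $a_i\in F_{x_G}$. Thus, in all cases,
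\begin{equation}\label{eq:sigma}
\sigma(F_v)=\nu(F_v)\qquad\text{for }v\in I\setminus\{x_G\}.
\end{equation}

\smallskip
\emph{Step 3: the estimate.} Since $\varphi\le0$, it is enough to bound $\|f\|_{t\varphi}$. Points where $A=\infty$ contribute $0$ to this norm. So let $A(x)<\infty$ and put $w=x\vee z$. We check the three inequalities of~\eqref{eq:chain}, in which all terms are finite.

For any $u\in X$, the set $\{y\in[x,w]:u\le y\}$ has $\alpha$-length $\beta(x\vee u)$. Using this twice, together with~\eqref{eq:move}, we obtain
\begin{align*}
\log|f(w)|-\log|f(x)|
&=\sum_iq(a_i)m(y_i)\beta(x\vee a_i)\\
&\ge\frac1t\sum_im(y_i)\beta(x\vee y_i)
=\frac1t\int_{[x,w]}\nu(D(y))\,d\alpha(y).
\end{align*}
The segment $[x,w)$ misses $I$. By~\eqref{eq:round}, \eqref{eq:riesz} and~\eqref{eq:A}, the last expression is therefore at least
\[
\int_{[x,w]}\bigl(t\mu(D(y))-m(y)\bigr)\,d\alpha(y)
=t\bigl(\varphi(w)-\varphi(x)\bigr)-\bigl(A(x)-A(w)\bigr).
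\]
This is the first inequality.

Next, \eqref{eq:riesz} and~\eqref{eq:A} on $[w,x_G]$ give $-\varphi(w)\le\mu(X)A(w)$. By~\eqref{eq:t} we get $-(t-1)\varphi(w)\le A(w)$, which is the second inequality.

Finally, for $y\in I\setminus\{x_G\}$, the set $D(y)\setminus I$ is the union of the $F_v$ with $v\in[z,y]$. The measure $\sigma$ has finite support disjoint from $I$, so~\eqref{eq:sigma} and~\eqref{eq:fibre} give $\sigma(D(y))\le\mu(D(y))$. Integrating over $[z,w]$ yields
\[
\log|f(w)|-\log|f(z)|\le\varphi(w)-\varphi(z),
\]
which is the third inequality.\qed

\section{The hypotheses on the ground field}\label{section:field}

Suppose first that $k$ is trivially valued. Define $A'$ by $A'(x_G)=0$ and
\[
A'\coloneqq q(a)A=-\log|P_a|\qquad\text{on each branch }[a,x_G).
\]
If $k$ is perfect, then $A'=A$.

\begin{proposition}\label{prop:exceptional}
Let $k$ be trivially valued.
\begin{enumerate}
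\item For every exceptional point $z$, there is a quasisubharmonic $\varphi$ such that no nonzero $f\in k[T]$ satisfies~\eqref{eq:main}.
\item With $A'$ in place of $A$, Theorems~\ref{thm:main} and~\ref{thm:normalized} hold without excluding the exceptional points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z\in(a,x_G)$ with $q=q(a)>1$, and take $\varphi=q^{-1}\log|P_a|$. Let $n$ be the exponent of $P_a$ in $f$. On $(a,x_G]$ we have $\varphi=\log r$ and $|f|=r^{qn}$, so
\[
|f|e^{-(1+\epsilon)\varphi-A}=r^{qn-\epsilon}.
\]
If $n=0$, this is unbounded for every $\epsilon>0$, while the right side of~\eqref{eq:main} is finite. If $n\ge1$, its value at $x_G$ is $1$, while the right side of~\eqref{eq:main} is $r(z)^{qn-1}<1$.

(2) Replace $m$ by $m'=q(a)m=\deg P_a$ on each branch $[a,x_G)$, keeping $m'(x_G)=1$. Then $|dA'|/m'=d\alpha$, so the quasisubharmonic functions are unchanged, and \eqref{eq:mult}, \eqref{eq:A} and Lemma~\ref{lemma:rigid} hold for $m'$ and $A'$. The arguments of~\S\ref{section:ot} now apply with $\sigma=\sum_im'(y_i)\delta_{a_i}$. The hypothesis on $z$ was used only for~\eqref{eq:sigma}, which has become automatic.
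\end{proof}

The restriction on the residue characteristic cannot simply be dropped either.

\begin{example}
Let $k=\Q_p$, $z=x_{0,0}$ and $\varphi=c\log|T^p-p|$ with $0<c<1$. Suppose that $f\ne0$ satisfies~\eqref{eq:main}. Evaluating at $x_G$ gives
\[
|f(0)|\le|f(x_G)|\le|f(0)|\,|p|^{-c}.
\]
Since $|k^*|=|p|^{\Z}$, we get $|f(x_G)|=|f(0)|$, and so $|f|=|f(0)|$ on all of $\{|T|<1\}$. Now evaluate at $x=x_{b,s}$, where $b^p=p$ and $s=|p|^{1/p+1/(p-1)}$ is the distance between any two roots of $T^p-p$. Here $\varphi(x)=cp\log s$, so $s^{1-cp}\le|p|^{-c}$. This is false for $c$ close to $1$, because $s^{1-p}=|p|^{-2+1/p}>|p|^{-1}$.
\end{example}

\begin{thebibliography}{Dem92}

\bibitem[Ax70]{Ax70}
James Ax.
\newblock Zeros of polynomials over local fields---the Galois action.
\newblock {\em J. Algebra}, 15:417--428, 1970.

\bibitem[Ber90]{Ber90}
Vladimir~G. Berkovich.
\newblock {\em Spectral theory and analytic geometry over non-Archimedean fields}.
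\newblock Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[B{\l}o13]{Blo13}
Zbigniew B{\l}ocki.
\newblock Suita conjecture and the Ohsawa--Takegoshi extension theorem.
\newblock {\em Invent. Math.}, 193(1):149--158, 2013.

\bibitem[BR10]{BR10}
Matthew Baker and Robert Rumely.
\newblock {\em Potential theory and dynamics on the Berkovich projective line}.
\newblock Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Chy08]{Chy08}
Igor Chyzhykov.
\newblock Approximation of subharmonic functions in the unit disk.
\newblock arXiv:0807.0856.

\bibitem[CM18]{CM18}
Huayi Chen and Atsushi Moriwaki.
\newblock Extension property of semipositive invertible sheaves over a non-archimedean field.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 18:241--282, 2018.

\bibitem[Dem92]{Dem92}
Jean-Pierre Demailly.
\newblock Regularization of closed positive currents and intersection theory.
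\newblock {\em J. Algebraic Geom.}, 1(3):361--409, 1992.

\bibitem[FJ04]{FJ04}
Charles Favre and Mattias Jonsson.
\newblock {\em The valuative tree}.
\newblock Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FJ05]{FJ05}
Charles Favre and Mattias Jonsson.
\newblock Valuations and multiplier ideals.
\newblock {\em J. Amer. Math. Soc.}, 18(3):655--684, 2005.

\bibitem[Jon15]{Jon15}
Mattias Jonsson.
\newblock Dynamics on Berkovich spaces in low dimensions.
\newblock In {\em Berkovich spaces and applications}, Lecture Notes in Math. 2119, pages 205--366. Springer, 2015.

\bibitem[OT87]{OT87}
Takeo Ohsawa and Kensh{\=o} Takegoshi.
\newblock On the extension of $L^2$ holomorphic functions.
\newblock {\em Math. Z.}, 195(2):197--204, 1987.

\bibitem[Ste19]{Ste19}
Matthew Stevenson.
\newblock A non-Archimedean Ohsawa--Takegoshi extension theorem.
\newblock {\em Math. Z.}, 291:279--302, 2019. arXiv:1701.04839.

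\bibitem[Tem16]{Tem16}
Michael Temkin.
\newblock Metrization of differential pluriforms on Berkovich analytic spaces.
\newblock In {\em Nonarchimedean and tropical geometry}, Simons Symposia. Springer, 2016.

\bibitem[Yul85]{Yul85}
R.~S. Yulmukhametov.
\newblock Approximation of subharmonic functions.
\newblock {\em Anal. Math.}, 11(3):257--282, 1985.

\end{thebibliography}
\end{document}
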